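\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\widehat{\mathbb Q}}
\newcommand{\EQ}{\widehat{\mathbb E}}
\newcommand{\F}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of the CLT for Gibbs measures on path spaces]
{A short proof of the central limit theorem for Gibbs measures on path
spaces with long range or singular interactions}
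\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Brownian motion reweighted by a translation invariant pair
interaction, which is either bounded in space and of long range in time, or
singular in space and of finite range in time. Mukherjee showed that at every
coupling these measures have an infinite volume limit and obey a central limit
theorem with positive variance. We give a short and elementary proof. The path
is cut into independent clusters, as in work of Mukherjee--Varadhan and
Betz--Polzer, and the clusters are shown to be square integrable by a
self-bounding inequality that requires no concavity of the interaction. The
proof yields the functional form of the theorem under somewhat weaker
hypotheses. Homogenization of the averaged stochastic heat equation follows as
an application.
\end{abstract}

\maketitle

\section{Introduction and motivation}

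\subsection{Gibbs measures on Brownian increments}
Let $\Omega$ be the space of continuous paths $\omega:[0,\infty)\to\R^d$ with
$\omega(0)=0$, so that a path carries the same information as its increments.
Write $\P$ for Wiener measure, $\E$ for its expectation, and $\F_T$ for the
$\sigma$-algebra of the path up to time $T$. Given an interaction $H$ and a
coupling $\alpha>0$, the finite volume Gibbs measure on $\F_T$ is
\begin{equation}\label{eq:Q}
\d\Q_T=\frac{\e^{\alpha\mathscr H_T}}{Z_T}\,\d\P,\qquad
\mathscr H_T=\int_0^T\!\!\int_0^T H\big(|t-s|,\omega(t)-\omega(s)\big)\,\d s\,\d t,
\qquad Z_T=\E\big[\e^{\alpha\mathscr H_T}\big].
\end{equation}
The main theorem of Mukherjee \cite{M22} states that, for two broad classes of
interactions and every $\alpha$, the measures $\Q_T$ converge to a limit $\Q$,
and that $\omega(T)/\sqrt T$ has the same nondegenerate Gaussian limit under
$\Q_T$ and under $\Q$. The purpose of this article is to give a simpler proof
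of that theorem.

\subsection{Physical background}
Measures of the form \eqref{eq:Q} appear when a Gaussian field acting on a
Brownian particle is integrated out, and $H$ is then the covariance of the
field. For a quantized field one obtains the Nelson and polaron models, in
which the limiting variance is tied to the inverse effective mass of the
particle \cite{DS20}. For a mollified space-time white noise one obtains the
mean of the solution to a stochastic heat equation, and the limiting variance
is its effective diffusivity.

\section{Main results}

\subsection{The central limit theorem}
Throughout, $H$ is measurable, $H(t,x)$ depends on $x$ only through $|x|$, and
one of the following two assumptions holds.

\begin{assume}\label{A}
$|H(t,x)|\le g(t)$ for all $t,x$, where $\int_0^\infty(1+t)g(t)\,\d t<\infty$.
\end{assume}

\begin{assume}\label{B}
$H(t,x)=\rho(t)V(x)$, where $\rho\ge0$ is bounded with compact support, and
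either $V(x)=|x|^{-p}$ with $0<p<\min(2,d)$, or $d=1$ and $V=\delta_0$.
\end{assume}

As usual, $\delta_0(\omega(t)-\omega(s))\,\d s\,\d t$ stands for the measure
$\int_\R L^x(\d s)L^x(\d t)\,\d x$, where $L$ is the local time (occupation
density) of $\omega$. This measure is symmetric in $s$ and $t$, and by the
occupation times formula it equals $L^{\omega(s)}(\d t)\,\d s$.

\begin{theorem}\label{thm:clt}
Let Assumption \ref{A} or Assumption \ref{B} hold, and let $\alpha>0$. There
are a probability measure $\Q$ on $\Omega$ and a number $\sigma^2\in(0,\infty)$
with the following properties.
\begin{enumerate}
\item[(i)] As $T\to\infty$, $\Q_T\to\Q$ in total variation on every $\F_\ell$.
More precisely,
\[
\lim_{m\to\infty}\ \sup_{\ell\in\N}\ \sup_{T\ge\ell+m}\ \sup_{A\in\F_\ell}
\big|\Q_T(A)-\Q(A)\big|=0 .
\]
\item[(ii)] Both under $\Q_T$ and under $\Q$, the process
$(T^{-1/2}\omega(Tt))_{0\le t\le1}$ converges in law, as $T\to\infty$, to
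$\sigma$ times a standard Brownian motion. In particular,
\[
\lim_{T\to\infty}\Q_T\Big[\frac{\omega(T)-\omega(0)}{\sqrt T}\in\cdot\Big]
=\lim_{T\to\infty}\Q\Big[\frac{\omega(T)-\omega(0)}{\sqrt T}\in\cdot\Big]
=\mathbf N\big(0,\sigma^2\mathbf I_{d\times d}\big).
\]
\end{enumerate}
\end{theorem}

A formula for $\sigma^2$ is given in \eqref{eq:sigma}.

\begin{remark}[Comparison of hypotheses]
Theorem \ref{thm:clt} contains the central limit theorem of \cite{M22}. The
long range case there is Assumption \ref{A} with $g(t)=C(1+t)^{-2-\eps}$. The
finite range case there allows bounded $V$, which falls under Assumption
\ref{A}, as well as $V=|x|^{-p}$ with $d\ge3$ and $p<2/(d-2)$, and
$V=\delta_0$ with $d=1$, which fall under Assumption \ref{B}. As in
\cite{M22}, the Fr\"ohlich polaron $H=\e^{-t}/|x|$ is not covered; for that
model see \cite{MV20,BP22}.
\end{remark}

\subsection{Homogenization of the stochastic heat equation}
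Let $\psi$ on $\R$ and $\phi$ on $\R^d$ be nonnegative, smooth, compactly
supported and radial. Let $\dot B_1$ be space-time white noise convolved with
$\psi(t)\phi(x)$. This is a stationary centered Gaussian field with covariance
$(\psi\star\psi)(t)\,(\phi\star\phi)(x)$, and we write $\mathbf E$ for its
expectation. For $\beta>0$ and bounded continuous $u_0$, let $\hat u_\eps$ be
the Feynman--Kac solution of
\[
\partial_t\hat u_\eps=\tfrac12\Delta\hat u_\eps
+\beta\eps^{-2}\dot B_1(\eps^{-2}t,\eps^{-1}x)\,\hat u_\eps,
\qquad \hat u_\eps(0,\cdot)=u_0 .
\]
The following application also comes from \cite{M22}, where it is stated for
$d\ge3$.

\begin{theorem}\label{thm:she}
There are constants $\theta_0,\theta_1\in\R$ and $\sigma^2>0$ such that, for
all $t>0$ and $x\in\R^d$,
\[
\lim_{\eps\to0}\e^{-\theta_0t/\eps^2-\theta_1}\,\mathbf E[\hat u_\eps(t,x)]
=\overline u(t,x),
\]
where $\overline u$ is the bounded solution of
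$\partial_t\overline u=\frac{\sigma^2}2\Delta\overline u$,
$\overline u(0,\cdot)=u_0$.
\end{theorem}

\subsection{Earlier approaches and the idea of the present proof}

\subsubsection*{Earlier approaches}
For bounded interactions with faster decay or more structure, central limit
theorems were proved by Betz and Spohn \cite{BS05}, using Kipnis--Varadhan
theory, and by Gubinelli \cite{G06}, using Dobrushin's method. The proof in
\cite{M22} divides time into blocks and builds a Markov chain of blocks from
the Krein--Rutman theorem. It then solves a Poisson equation for this chain.
Long range interactions are approximated in entropy by chains whose blocks grow
with $T$. Singular interactions are controlled through H\"older estimates on
occupation fields and the Garsia--Rodemich--Rumsey inequality. Gu, Ryzhik and
Zeitouni \cite{GRZ18} use a related chain for smooth interactions of finite
range.

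The work closest to ours is that of Betz and Polzer \cite{BP22}, who
generalized the point process method of Mukherjee and Varadhan \cite{MV20}
(see \cite{P26} for a recent development). In these papers the exponential in
\eqref{eq:Q} is expanded, and the resulting clusters form a renewal process.
Betz and Polzer show that the condition $\limsup_T Z_{2T}/Z_T^2<\infty$ gives
clusters of finite mean length and an infinite volume limit on the whole line.
They verify this condition under Assumption \ref{A}, and for power
singularities at small coupling. Their central limit theorem assumes in
addition that $H(t,\cdot)$ is quasiconcave, because finite variance and
tightness are deduced from the Gaussian correlation inequality. They leave open
how to do without this assumption, so their result does not give Theorem
\ref{thm:clt}.

\subsubsection*{The present method}
We take the blocks from \cite{M22}. From \cite{MV20,BP22} we take the renewal
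strategy, including the reduction to $H\ge0$ and the role of almost
multiplicativity of $Z_T$. On blocks, the expansion is a finite sum over graphs
of Fortuin--Kasteleyn type, and we use its standard comparison with independent
percolation \cite{Gr06}. The generating function argument in Lemma
\ref{lem:renewal} goes back to Kesten's treatment of self-avoiding walks
\cite{K63}. Regeneration and comparison methods for one-dimensional Gibbs
states appear earlier in \cite{L86,B89}.

To our knowledge, two steps are new. The first is that one block can be
integrated out at bounded cost, whatever the other blocks are (Lemma
\ref{lem:block}). This gives almost multiplicativity at every coupling, and it
is the only estimate needed for singular potentials. The second is the square
integrability of clusters (Proposition \ref{prop:L2}). Let $a_n$ be the
contribution of clusters of length $n$ to the second moment. Under Assumption
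\ref{A}, the law of such a cluster is dominated by a small multiple $q_n$ of
the Gibbs measure on $[0,n]$. That measure is itself made of independent
centered clusters of length at most $n$. This leads to
\[
a_n\le 9nq_n\,(a_1+\dots+a_n),\qquad \sum_n nq_n<\infty,
\]
which forces $\sum_na_n<\infty$. The theorem then follows from the discrete
renewal theorem and Donsker's theorem.

\subsubsection*{Organization}
Section \ref{sec:renewal} constructs $\Q$ and bounds the moments of its
clusters. Section \ref{sec:proofs} proves Theorems \ref{thm:clt} and
\ref{thm:she}. Section \ref{sec:block} proves Lemma \ref{lem:block} for
singular potentials.

\section{A renewal process on Brownian increments and its moments}
\label{sec:renewal}

\subsection{Blocks, bonds and cuts}
We begin with two normalizations. Under Assumption \ref{A}, adding $g(t)$ to
$H$ does not change $\Q_T$. After renaming $2g$ as $g$, we may therefore
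suppose that $0\le H\le g$. Next, Brownian scaling identifies the model for $H$
on $[0,hT]$ with the model on $[0,T]$ for
\begin{equation}\label{eq:scaling}
H^{(h)}(t,x)=h^2H(ht,\sqrt h\,x).
\end{equation}
This preserves both assumptions, so under Assumption \ref{B} we may suppose
that $\rho$ vanishes outside $[0,1]$. From now on $H\ge0$ in both cases.

Let $\Theta_k\omega=\omega(k+\cdot)-\omega(k)$ and $I_j=[j-1,j]$. The $j$th
\emph{block} $\xi_j$ is the restriction of $\Theta_{j-1}\omega$ to $[0,1]$.
Under $\P$ the blocks are i.i.d. For $1\le i\le j$ put
\[
U^T_{ij}=2\alpha\iint_{s\in I_i,\ t\in I_j,\ s<t\le T}
H\big(t-s,\omega(t)-\omega(s)\big)\,\d s\,\d t,\qquad U_{ij}=U^\infty_{ij}.
\]
These are nonnegative functions of $\xi_i,\dots,\xi_j$. With
$n=\lceil T\rceil$, write $\e^U=1+(\e^U-1)$ and expand:
\begin{equation}\label{eq:bonds}
W_T:=\e^{\alpha\mathscr H_T}=\prod_{1\le i\le j\le n}\e^{U^T_{ij}}
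=\sum_G\ \prod_{i=1}^n\e^{U^T_{ii}}\prod_{(i,j)\in G}\big(\e^{U^T_{ij}}-1\big).
\end{equation}
Here $G$ runs over all sets of \emph{bonds} $(i,j)$ with $1\le i<j\le n$. Call
$k\in\{1,\dots,n-1\}$ a \emph{cut} of $G$ if no bond $(i,j)\in G$ has
$i\le k<j$. Let $w_T$ be the part of the sum \eqref{eq:bonds} coming from those
$G$ that have no cut. Splitting a general $G$ at its cuts gives
\begin{equation}\label{eq:cuts}
W_T=\sum_{0=t_0<t_1<\dots<t_N=T}\ \prod_{i=1}^N w_{t_i-t_{i-1}}\circ\Theta_{t_{i-1}},
\end{equation}
where $N\ge1$ is arbitrary and $t_1,\dots,t_{N-1}$ are integers. The factors in
each product are independent under $\P$. Since $H\ge0$, the weight $W_T$
increases with $T$, and
\begin{equation}\label{eq:mono}
0\le w_T\le w_{\lceil T\rceil}\quad\text{for all }T>0,\qquad
w_T\ge1\quad\text{for }0<T\le1 .
\end{equation}

Let $D_j=\sum_{i\le j\le k}U_{ik}$. This sum contains every term $U_{ik}$ that
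can depend on $\xi_j$.

\begin{lemma}\label{lem:block}
There is $K\in[1,\infty)$ such that
$\E\big[\e^{2D_j}\,\big|\,\xi_i,\ i\ne j\big]\le K^2$ almost surely, for all $j$.
\end{lemma}

Under Assumption \ref{A} this is immediate. The pairs $s<t$ that contribute to
$D_j$ have $s\le j$ and $t\ge j-1$, so
$D_j\le2\alpha\int_0^\infty(1+r)g(r)\,\d r$. The proof under Assumption \ref{B}
is given in Section \ref{sec:block}.

\subsection{The cluster law and the infinite volume measure}

\begin{lemma}\label{lem:renewal}
There is $\lambda\in[1,\infty)$ such that $\pi_n=\lambda^{-n}\E[w_n]$, $n\ge1$,
is a probability distribution with mean $\mu\le K$. The numbers
$z_n=\lambda^{-n}Z_n$ lie in $[1/K,1]$ and converge to $1/\mu$. Moreover,
$\lambda^n\le KZ_{n-1}$ for $n\ge1$.
\end{lemma}

\begin{proof}
For $n,m\ge0$, with $W_0=1$, we have
\[
W_{n+m}\ge W_n\,(W_m\circ\Theta_n),\qquad
W_{n+1+m}\le W_n\,\e^{D_{n+1}}\,(W_m\circ\Theta_{n+1}).
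\]
Take expectations, in the second inequality over $\xi_{n+1}$ first. This gives
$Z_{n+m}\ge Z_nZ_m$ and $Z_{n+1+m}\le KZ_nZ_m$. Thus $Z_n$ is finite and
supermultiplicative, while $KZ_{n-1}$ is submultiplicative. By Fekete's lemma,
$\lambda=\lim_n Z_n^{1/n}$ exists and
\[
Z_n\le\lambda^n\le KZ_{n-1}\le KZ_n\qquad(n\ge1).
\]
Hence $1/K\le z_n\le1$. By \eqref{eq:cuts}, $z_0=1$ and
$z_n=\sum_{k=1}^n\pi_kz_{n-k}$. For $0<s<1$ it follows that
\[
\frac{1-\sum_n\pi_ns^n}{1-s}=\frac1{(1-s)\sum_nz_ns^n}\in[1,K].
\]
Letting $s\uparrow1$ gives first $\sum_n\pi_n=1$ and then $\sum_nn\pi_n\le K$.
Finally, the renewal theorem \cite[Ch.~XIII]{F68} says that the solution of the
above recursion converges to $1/\mu$ whenever $(\pi_n)$ is an aperiodic
probability distribution with mean $\mu$. It applies because $\pi_1>0$.
\end{proof}

A \emph{cluster} is a pair $(\tau,\zeta)$, where $\tau\in\N$ and $\zeta$ is a
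path on $[0,\tau]$ starting at $0$. By Lemma \ref{lem:renewal},
\[
\nu(\tau=n,\ \zeta\in\cdot)=\lambda^{-n}\,\E\big[w_n;\ \omega|_{[0,n]}\in\cdot\big]
\]
defines a probability measure $\nu$ on clusters. It is invariant under
orthogonal transformations of $\R^d$, because $w_n$ and $\P$ are.

Take i.i.d.\ clusters $(\tau_i,\zeta_i)$ with law $\nu$ and join them end to
end to form a path $\omega$. \emph{We define $\Q$ to be the law of this path.}
We also write $\Q$ and $\EQ$ for probability and expectation on the space of
cluster sequences. Let $\cR=\{0,\tau_1,\tau_1+\tau_2,\dots\}$. For every
$\F_n$-measurable $F\ge0$, \eqref{eq:cuts} gives
\begin{equation}\label{eq:key}
\EQ[F;\ n\in\cR]=\lambda^{-n}\,\E[FW_n].
\end{equation}
If $n=\lceil T\rceil$, then $W_T\le W_n$ and $Z_T\ge Z_{n-1}\ge\lambda^n/K$.
Therefore
\begin{equation}\label{eq:dom}
\Q_T(A)\le K\,\Q(A)\qquad\text{for all }T>0\text{ and }A\in\F_T .
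\end{equation}

\subsection{Clusters are square integrable}
Let $X_i=\zeta_i(\tau_i)$ and $M_i=\max_t|\zeta_i(t)|$.

\begin{prop}\label{prop:L2}
$\EQ[M_1^2]<\infty$.
\end{prop}

\begin{proof}
Put $\omega^*_n=\max_{t\le n}|\omega(t)|$ and
\[
a_n=\EQ[M_1^2;\ \tau_1=n]=\lambda^{-n}\,\E\big[w_n(\omega_n^*)^2\big],
\qquad S_n=a_1+\dots+a_n .
\]
We must show that $S_n$ is bounded.

\smallskip\noindent\textbf{Under Assumption \ref{A}.}
Each $w_n$ is bounded, so each $S_n$ is finite.

\emph{Step 1: there are constants $q_n$ with $w_n\le q_nW_n$ and
$\sum_nnq_n<\infty$.}
Fix $\omega$, and place each bond $(i,j)$ in $G$ independently with probability
$1-\e^{-U_{ij}}$. By \eqref{eq:bonds}, $w_n/W_n$ is the probability that $G$
has no cut. Adding bonds cannot create a cut, so this probability increases
with each $U_{ij}$. Hence $w_n/W_n\le q_n:=\bar w_n/\bar W_n$, where bars refer
to the interaction $\bar H(t,x)=g(t)$, whose weights do not depend on $\omega$.
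Lemma \ref{lem:renewal}, applied to $\bar H$, gives
$q_n=\bar\pi_n/\bar z_n\le\bar K\bar\pi_n$. Thus $\sum_nnq_n\le\bar K^2$.

\emph{Step 2: the self-bounding inequality.}
On the event $\{n\in\cR\}$, the interval $[0,n]$ is covered by at most $n$
clusters, each of length at most $n$. On this event, therefore,
\[
\omega_n^*\le\max_{k\le n}\Big|\sum_{i=1}^kX_i\one_{\{\tau_i\le n\}}\Big|
+\Big(\sum_{i=1}^nM_i^2\one_{\{\tau_i\le n\}}\Big)^{1/2}.
\]
The vectors $X_i\one_{\{\tau_i\le n\}}$ are i.i.d.\ and symmetric, with second
moment at most $S_n$. By Doob's inequality, the first term on the right has
$L^2(\Q)$ norm at most $2\sqrt{nS_n}$. The second has norm $\sqrt{nS_n}$.
Combining this with Step 1 and \eqref{eq:key},
\[
a_n\le q_n\lambda^{-n}\,\E\big[W_n(\omega_n^*)^2\big]
=q_n\,\EQ\big[(\omega_n^*)^2;\ n\in\cR\big]\le9nq_nS_n .
\]
Choose $n_0$ with $\sum_{k>n_0}9kq_k\le\frac12$. Since $S_k$ increases with
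$k$, we get $S_n-S_{n_0}\le\frac12S_n$ for $n>n_0$. Hence $S_n\le2S_{n_0}$.

\smallskip\noindent\textbf{Under Assumption \ref{B}.}
Now $U_{ij}=0$ for $j>i+1$, so
$w_n=\prod_{i\le n}\e^{U_{ii}}\prod_{i<n}(\e^{U_{i,i+1}}-1)$. With the
convention $w_0=\pi_0=1$, this gives
\[
w_n\le w_{j-1}\,\e^{D_j}\,(w_{n-j}\circ\Theta_j)\qquad(1\le j\le n).
\]
Let $m_j=\max_t|\xi_j(t)|$, so that $(\omega_n^*)^2\le n\sum_{j\le n}m_j^2$. By
Lemma \ref{lem:block} and the Cauchy--Schwarz inequality,
$\E[\e^{D_j}m_j^2\mid\xi_i,\ i\ne j]\le C:=K\,\E[m_1^4]^{1/2}$. Therefore
$a_n\le Cn\sum_{j=1}^n\pi_{j-1}\pi_{n-j}$, and
\[
\sum_na_n\le C\sum_{i,k\ge0}(i+k+1)\pi_i\pi_k=4C(1+\mu)<\infty.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm:clt} and Theorem \ref{thm:she}}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:clt}(i)}
Write $T=n+r$ with $n$ an integer and $0<r\le1$. Sorting \eqref{eq:cuts} by its
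last factor gives
\[
\lambda^{-n}Z_{n+r}=\sum_{k=0}^nz_{n-k}\,\lambda^{-k}\,\E[w_{k+r}].
\]
By \eqref{eq:mono}, $\lambda^{-k}\E[w_{k+r}]\le\lambda\pi_{k+1}$, which is
summable and does not depend on $r$. Hence, uniformly in $r$,
\begin{equation}\label{eq:Z}
\lim_{n\to\infty}\lambda^{-n}Z_{n+r}
=c(r):=\frac1\mu\sum_{k\ge0}\lambda^{-k}\,\E[w_{k+r}]
\in\Big[\frac1\mu,\frac\lambda\mu\Big].
\end{equation}
Since $T$ and $T-k$ have the same $r$ for integer $k$, it follows that
\[
\eta_m:=\sup\Big\{\Big|\frac{\lambda^kZ_{T-k}}{Z_T}-1\Big|:\ k\in\N,\ T\ge k+m\Big\}
\longrightarrow0\qquad(m\to\infty).
\]

Fix $\ell,m\in\N$, $T\ge\ell+2m$ and $A\in\F_\ell$. Let $\gamma$ be the first
point of $\cR$ in $[\ell,\infty)$. For an integer $k\in[\ell,T)$, consider the
terms of \eqref{eq:cuts} in which $k$ is the first $t_i$ with $t_i\ge\ell$.
Their factors after time $k$ add up to $W_{T-k}\circ\Theta_k$, which is
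independent of $\F_k$. These terms therefore contribute exactly
$\lambda^k\,\Q(A,\gamma=k)\,Z_{T-k}$ to $\E[W_T;A]$. All terms are nonnegative,
so
\[
\Q_T(A)\ge\sum_{k=\ell}^{\ell+m}\Q(A,\gamma=k)\,\frac{\lambda^kZ_{T-k}}{Z_T}
\ge\Q(A)-\Q(\gamma>\ell+m)-\eta_m .
\]
Summing over the last point $j<\ell$ of $\cR$, we find
\[
\Q(\gamma>\ell+m)\le\sum_{j=0}^{\ell-1}\nu(\tau>\ell+m-j)\le\sum_{i>m}\nu(\tau>i).
\]
The right side does not depend on $\ell$, and it tends to $0$ as $m\to\infty$
because $\mu<\infty$. The same lower bound for the complement of $A$ gives the
matching upper bound. \qed

\subsection{Proof of Theorem \ref{thm:clt}(ii)}
By Proposition \ref{prop:L2} and orthogonal invariance, $X_1$ is centered with
covariance $d^{-1}\EQ[|X_1|^2]\,\mathbf I_{d\times d}$. Set
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{\EQ[|X_1|^2]}{d\,\EQ[\tau_1]}<\infty .
\end{equation}
Since $w_1\ge1$, we have
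$\EQ[|X_1|^2]\ge\lambda^{-1}\E[w_1|\omega(1)|^2]\ge d/\lambda$. Hence
$\sigma^2\ge1/(\lambda\mu)>0$.

\smallskip\noindent\textbf{Infinite volume.}
Let $N(t)$ be the number of points of $\cR$ in $(0,t]$. By the law of large
numbers, $N(Tt)/T\to t/\mu$ almost surely, uniformly in $t\in[0,1]$. Donsker's
theorem and the random time change lemma \cite[Section 14]{B99} then show that
$(T^{-1/2}\sum_{i\le N(Tt)}X_i)_{0\le t\le1}$ converges in law to $\sigma$
times a standard Brownian motion. Moreover,
\[
T^{-1/2}\sup_{t\le T}\Big|\omega(t)-\sum_{i\le N(t)}X_i\Big|
\le T^{-1/2}\max_{i\le T+1}M_i\longrightarrow0
\]
in probability, because $\EQ[M_1^2]<\infty$. This proves the claim under $\Q$.

\smallskip\noindent\textbf{Finite volume.}
Take $\ell=\lfloor T-\sqrt T\rfloor$. By the convergence just proved,
\[
T^{-1/2}\max_{\ell\le t\le T}|\omega(t)-\omega(\ell)|\longrightarrow0
\]
in $\Q$-probability. By \eqref{eq:dom}, the same holds in $\Q_T$-probability.
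Under either measure we may thus replace $\omega$ by the path stopped at time
$\ell$. By part (i), the total variation distance between the two laws of the
stopped path tends to $0$. The limit under $\Q_T$ is therefore the same as
under $\Q$. \qed

\subsection{Proof of Theorem \ref{thm:she}}
Take $H(t,x)=(\psi\star\psi)(t)(\phi\star\phi)(x)$ and $\alpha=\beta^2/2$. This
$H$ is nonnegative and satisfies Assumption \ref{A}. With $T=t/\eps^2$,
averaging the Feynman--Kac formula over the Gaussian noise gives
\[
\mathbf E[\hat u_\eps(t,x)]=\E\big[u_0(x+\eps\omega(T))\,W_T\big]
=Z_T\int u_0(x+\eps\omega(T))\,\d\Q_T .
\]
By Theorem \ref{thm:clt}, the integral converges to
$\E[u_0(x+\sigma\omega(t))]=\overline u(t,x)$.

It remains to find the asymptotics of $Z_T$. By \eqref{eq:Z},
$\lambda^{-T}Z_T=f(T)+o(1)$, where $f$ has period $1$ and is bounded away from
$0$ and $\infty$. Applying \eqref{eq:Z} to the interaction \eqref{eq:scaling}
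shows that, for every $h>0$, the same holds with a function of period $h$. The
constant $\lambda$ is unchanged, since it equals $\lim_T Z_T^{1/T}$. Hence
$f(T+h)-f(T)\to0$ as $T\to\infty$, and this difference, being periodic,
vanishes identically. So $f$ is constant, and its value is $\lim_nz_n=1/\mu$.
The theorem follows with $\theta_0=\log\lambda$ and $\theta_1=-\log\mu$. \qed

\section{Proof of Lemma \ref{lem:block} under Assumption \ref{B}}
\label{sec:block}

Let $\Lambda(x)=\int_0^1V(\omega(t)-x)\,\d t$, which for $V=\delta_0$ is the
local time $L^x_1$. We first recall why
\begin{equation}\label{eq:exp}
\kappa(b):=\sup_{x\in\R^d}\E\big[\e^{b\Lambda(x)}\big]<\infty
\qquad\text{for every }b>0 .
\end{equation}
By the strong Markov property, $L_1^x$ is stochastically dominated by $L_1^0$,
which has the law of $|\omega(1)|$ by L\'evy's theorem \cite[Ch.~VI]{RY99}.
This settles the case $V=\delta_0$.

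For $V=|x|^{-p}$ we use Khas'minskii's argument. By scaling and $p<d$,
\[
\E|\omega(t)-x|^{-p}\le t^{-p/2}\Big(1+\int_{|y|\le1}|y|^{-p}\,\d y\Big)=Ct^{-p/2}.
\]
Since $p<2$, there is $N\in\N$ such that $J_x=b\int_0^{1/N}V(\omega(t)-x)\,\d t$
has mean at most $\frac12$ for all $x$. Ordering the $k$ time variables and
using the Markov property gives $\E[J_x^k]/k!\le2^{-k}$, so
$\E[\e^{J_x}]\le2$. The Markov property at the times $i/N$ then gives
$\kappa(b)\le2^N$, which proves \eqref{eq:exp}.

Now $D_j=U_{j-1,j}+U_{jj}+U_{j,j+1}$, with the first term absent if $j=1$.
Since $V$ is even,
\[
D_j\le2\alpha\|\rho\|_\infty\int_{j-2}^{j+1}Y_s\,\d s,\qquad
Y_s=\begin{cases}
\int_{I_j}V(\omega(t)-\omega(s))\,\d t,& s\notin I_j,\\[3pt]
\int_s^jV(\omega(t)-\omega(s))\,\d t,& s\in I_j,
\end{cases}
\]
where $Y_s=0$ for $s<0$. Condition on all blocks other than $\xi_j$, and fix
$s\ge0$.
\begin{itemize}
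\item If $s<j-1$, then $x=\omega(s)-\omega(j-1)$ is determined by the
conditioning. The variable $Y_s$ is $\Lambda(x)$ evaluated on the Brownian
motion $\xi_j$.
\item If $s>j$, then $x=\omega(s)-\omega(j)$ is determined by the conditioning.
The variable $Y_s$ is $\Lambda(x)$ evaluated on the reversed path
$(\omega(j-t)-\omega(j))_{0\le t\le1}$, which is a Brownian motion depending
only on $\xi_j$.
\item If $s\in I_j$, then $Y_s$ depends only on $\xi_j$ and is stochastically
dominated by $\Lambda(0)$.
\end{itemize}
In each case $\E[\e^{bY_s}\mid\xi_i,\ i\ne j]\le\kappa(b)$. With
$b=12\alpha\|\rho\|_\infty$, Jensen's inequality for the average over $s$ gives
\[
\E\big[\e^{2D_j}\,\big|\,\xi_i,\ i\ne j\big]
\le\frac13\int_{j-2}^{j+1}\E\big[\e^{bY_s}\,\big|\,\xi_i,\ i\ne j\big]\,\d s
\le\kappa(b).
\]
The lemma holds with $K=\kappa(b)^{1/2}$. \qed

\end{document}
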